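# Exact power laws in the multi-agent $\phi^4$ theory of financial markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive fat tails and clustered volatility from the microscopic dynamics of the multi-agent $\phi^4$ lattice field theory of Bachtis, in which they have been observed numerically. Around a uniform bubble the update of an agent is an over-relaxation step, which becomes a reflection on a critical line of couplings. We prove that when this line is approached at weak coupling the inverse squared volatility converges to a square-root diffusion. The limiting returns have a power-law tail with an exponent $\theta$, and they are Student distributed on large lattices. For $2<\theta<4$ the autocovariance of squared returns decays with exponent $2-\theta/2$ at lags below the relaxation time. We then calculate $\theta$ from the couplings. Every value $\theta\ge2$ occurs on all sufficiently large square lattices. In dimensions $d\geq3$ the inverse cubic law holds for large volume $V$ at $\lambda\simeq a^2/(6dV)$, where $\lambda$ is the quartic coupling and $a$ is the strength of the feedback.

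## I. Introduction

Financial prices obey statistical laws that resemble those of critical many-body systems. Large returns have a power-law tail, $P(|r|>x)\sim x^{-\theta}$ with $\theta$ close to $3$ [1], and their magnitudes stay correlated over long periods [2]. A central aim of agent-based modeling is to obtain these laws from interactions between traders [3].

Spin models offer a simple setting for this problem. In the model of Bornholdt [4], agents imitate their neighbors while a feedback from the magnetization pushes them to change opinion. Simulations give $\theta\approx2.3$ [5], and they are described well by a macroscopic equation whose volatility function is fitted numerically [6]. Bachtis [7] extended this construction to the continuous variables of the $\phi^4$ theory and observed fat tails and clustered volatility on a $64\times64$ lattice. An inhomogeneous $\phi^4$ theory has since been fitted to market data [8].

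Analytical results are available for other models, in which the agents interact through a mean field. Herding models with state-dependent trading rates lead to diffusions with power-law statistics [9]. Critical mean-field Hawkes processes converge to a stochastic volatility model with a light-tailed volatility [10]. For the lattice models of Refs. [4–7] we know of no derivation of a tail exponent.

In this manuscript we give such a derivation for the $\phi^4$ model, keeping its action, its feedback term and its definition of returns. We first decompose the update into a reflection and small corrections. We then prove that, in a weak-coupling limit, the corrections generate the $3/2$ model of stochastic volatility [11]. This determines the distribution of returns and the correlations of their magnitudes. Finally, we calculate the exponent on large lattices,

$$\theta\simeq3+\Big(\frac{3d\lambda V}{a^2}-\frac12\Big)G_0 ,$$

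where $G_0$ is a lattice Green function. The error vanishes for $d\geq3$. For $d=2$ it stays bounded while $G_0$ diverges.

The $3/2$ model and its properties are known. Our contribution is its derivation from the lattice dynamics and the calculation of its exponent.

## II. Decomposition of the $\phi^4$ dynamics

We consider a periodic lattice of dimension $d\ge2$, size $L\geq4$ and volume $V=L^d$. For $d=2$ we also allow the helical boundary conditions of Ref. [7]. A bar denotes a lattice average and $j\sim i$ denotes neighbors. In one step a site $i$ is selected, and $\phi_i$ is replaced by a value $\phi'$ with density proportional to

$$\exp\Big[\Big(\sum_{j\sim i}\phi_j-a|\bar\phi|\phi_i\Big)\phi'-\Big(d+\frac{m^2}2\Big)\phi'^2-\frac\lambda4\phi'^4\Big]. \tag{1}$$

This is the law sampled in Ref. [7], whose text does not fix the order of the sites. We select them independently and uniformly, as in Ref. [6]. Time $t$ is counted in sweeps of $V$ steps. The return is $r(t)=[M(t)-M(t-1)]/2$ with $M=V\bar\phi$.

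We trade $m^2$ and $\lambda$ for two parameters, $0\le n<1/3$ and a small $\varepsilon>0$:

$$\gamma_\varepsilon=\frac{(1+\varepsilon)V}{V+1},\quad K_\varepsilon=\frac{2d}{1+\gamma_\varepsilon-2n},\quad m^2=-K_\varepsilon(\gamma_\varepsilon+n),\quad\lambda=\frac{na^2}{K_\varepsilon\gamma_\varepsilon^2}. \tag{2}$$

The critical line is $\varepsilon=0$, where we write $\gamma$ and $K$. The condition $d+m^2/2>0$ of Ref. [7] is equivalent to $n<1/3$.

The *bubble* is the uniform configuration $\phi_*=K_\varepsilon\gamma_\varepsilon/a$. Substituting $\phi=\phi_*(1+\psi)$, with $\bar\psi>-1$, turns Eq. (1) into $\exp\{-\beta[U(\psi')-f_i\psi']\}$, where $\beta=K_\varepsilon\phi_*^2$ is of order $a^{-2}$ and

$$U(x)=\frac{x^2}2+nx^3+\frac n4x^4,\qquad f_i=\frac1{K_\varepsilon}\sum_{j\sim i}\psi_j-\gamma_\varepsilon(\psi_i+\bar\psi+\bar\psi\psi_i). \tag{3}$$

Since $U''\ge1-3n>0$, we can write $\psi'=x_0+\zeta$, where $x_0$ is the unique solution of $U'(x_0)=f_i$. Integration by parts gives

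$$\beta\,\mathbb E\,\zeta^k[U'(x_0+\zeta)-U'(x_0)]=k\,\mathbb E\zeta^{k-1}.$$

Odd $k$ and convexity bound the even moments of $\zeta$. The cases $k=0,1$ then give, for bounded $f_i$,

$$\mathbb E\zeta^{2k}=O(a^{2k}),\qquad\mathbb E\zeta=O(a^2),\qquad\mathbb E\zeta^2\ge ca^2. \tag{4}$$

We remark that an exact power law can arise only in a limit. At fixed couplings with $\lambda>0$, the mode of Eq. (1) is $O(1+\max_j|\phi_j|^{2/3})$, and the fluctuations around it have bounded moments. Hence $Y=\sum_j\phi_j^{2k}$ satisfies $\mathbb E[Y'|\phi]\le(1-1/V)Y+C(1+Y^{2/3})$ in one step. All moments of $r(t)$ are therefore bounded uniformly in time.

To expand the update we introduce the matrix

$$P_{ij}=\frac{1+\gamma}2\delta_{ij}-\frac{\mathbf 1_{i\sim j}}{2K}+\frac\gamma{2V}. \tag{5}$$

It has $P_{ii}=1$ and $0<|P_{ij}|\le1/4$ for $i\ne j$. Its eigenvalue on constants is $\omega=n+\gamma/2$. At a nonzero momentum $k$ the eigenvalue is $n+\hat k^2/2K$, with $\hat k^2=\sum_\nu(2-2\cos k_\nu)$. Thus $(x,y)=x^TPy$ is an inner product. We set $\psi=\sqrt\varepsilon\,y$ and define

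$$H=\tfrac12(y,y),\qquad p=Py,\qquad R_iy=y-2p_ie_i,\qquad\rho_i=y_i-2p_i .$$

The map $R_i$ is the orthogonal reflection that reverses the basis vector $e_i$. It conserves $H$ and changes the sign of $p_i$.

Solving $U'(x_0)=f_i$ order by order gives, uniformly for bounded $y$,

$$y_i'=\rho_i+\sqrt\varepsilon N_i+\varepsilon(Q_i+D_i)+O(\varepsilon^{3/2}|y|)+\zeta/\sqrt\varepsilon, \tag{6}$$

$$N_i=-\gamma\bar yy_i-3n\rho_i^2,\qquad Q_i=-6n\rho_iN_i-n\rho_i^3 .$$

The linear form $D_i$ comes from the $\varepsilon$ dependence of Eq. (3). We need only its coefficient of $y_i$, which is $-1$ because $\gamma_\varepsilon(1+1/V)=1+\varepsilon$. The leading term of Eq. (6) is the energy-conserving limit of Adler's over-relaxation [12]. Here it is produced by the feedback on the agents.

Eaton and Perlman [13] proved that an infinite irreducible closed group generated by reflections is the full orthogonal group. Both hypotheses hold for the closed group generated by the $R_i$:

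- An invariant subspace either contains $e_i$ or is orthogonal to it. Since no $P_{ij}$ vanishes, the same alternative holds for all $i$, so the group is irreducible.
- For non-neighbors, $R_iR_j$ is a rotation by $2\arccos[1/(2V+2)]$. This is an irrational multiple of $\pi$ by Niven's theorem [14], so the group is infinite.

Let $\langle\cdot\rangle$ denote the Gaussian average with weight $e^{-H}$, and define $\mathcal LF=\sum_i(F\circ R_i-F)$. This operator is self-adjoint and nonpositive. It preserves homogeneous polynomials of each degree, and its kernel consists of the polynomials in $H$.

Let $\Pi F$ be the average of $F$ over the sphere of constant $H$. The equation $-\mathcal Lh=F-\Pi F$ then has a polynomial solution for every polynomial $F$. For odd $F$ we have $\Pi F=0$, and for $F$ homogeneous of degree $2k$,

$$\Pi F=\frac{\langle F\rangle(2H)^k}{V(V+2)\cdots(V+2k-2)}. \tag{7}$$

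One random reflection has the transition operator $1+\mathcal L/V$. An eigenfunction with eigenvalue $-1$ would change sign under every reflection, and would vanish because every point is fixed by some reflection. Polynomial approximation therefore gives, for continuous $F$,

$$(1+\mathcal L/V)^kF\to\Pi F\quad\text{locally uniformly as }k\to\infty. \tag{8}$$

## III. Multi-agent $\phi^4$ theory as a model of stochastic volatility

The corrections in Eq. (6) make $H$ evolve slowly. Let $\chi$ be the unique homogeneous cubic polynomial with $\mathcal L\chi=\sum_ip_iN_i$, and define

$$s_i=-p_iN_i+\chi\circ R_i-\chi,\qquad A_i=-p_iQ_i+\tfrac12N_i^2+N_i\,(\partial_i\chi)\circ R_i .$$

The polynomials $A=\sum_iA_i$ and $B=\sum_is_i^2$ have degrees four and six. We write $\Pi A=bH^2$ and $\Pi B=\sigma^2H^3$, and use Eq. (7) to set

$$\theta=4-\frac{4b}{\sigma^2}=4-2(V+4)\frac{\langle A\rangle}{\langle B\rangle}. \tag{9}$$

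The denominator is positive. Indeed, the $R_i$-even part of $s_i$ is $p_i^2$ times a linear form whose coefficient of $y_j$, for $j\neq i$, is $\gamma/V-(2\gamma/V-6n)P_{ij}$. This cannot vanish for both neighbors and non-neighbors. Since $\chi$ solves a nonsingular finite linear system, $\theta$ is a continuous function of $n$.

We also need the return produced by pure reflections. Let $\hat y$ be uniform on the sphere $2H=V$, and let $\mathcal R$ be an independent product of $V$ random reflections. Define the bounded symmetric variable

$$\xi=\tfrac12\sqrt V\,\big(\overline{\mathcal R\hat y}-\overline{\hat y}\big).$$

**Theorem 1.** *Fix the lattice and $n$, with $\theta\ge2$. Let $\varepsilon\to0$ and $a/\varepsilon\to0$, and let $y(0)$ converge to a nonzero vector. Then $4/(\sigma^2H)$, evaluated at sweep $\lfloor\tau/\varepsilon\rfloor$, converges in law as a process in $\tau$ to the solution of*

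$$dZ=(\theta-2Z)\,d\tau+2\sqrt Z\,dW. \tag{10}$$

*Let $r_0=\phi_*\sqrt{8\varepsilon}/\sigma$. For distinct $\tau_1,\dots,\tau_k>0$, the variables $r(\lfloor\tau_j/\varepsilon\rfloor)/r_0$ converge jointly in law to $\xi_j/\sqrt{Z(\tau_j)}$. The $\xi_j$ are independent copies of $\xi$, independent of $Z$.*

*Proof.* We use the perturbed test function method [15]. We have $H(R_iy+\eta e_i)=H-p_i\eta+\eta^2/2$. Without the noise $\zeta$, a step at site $i$ therefore changes $H+\sqrt\varepsilon\chi$ by

$$\sqrt\varepsilon\,s_i+\varepsilon(A_i-p_iD_i)+O(\varepsilon^{3/2}). \tag{11}$$

The choice of $\chi$ gives $\sum_is_i=0$. Moreover, $\langle p_iy_j\rangle=\delta_{ij}$ gives $\langle-p_iD_i\rangle=1$, so the sphere average of $-\sum_ip_iD_i$ is $2H$. Choose polynomials $h_1,h_2$ with

$$-\mathcal Lh_1=A-\sum_ip_iD_i-bH^2-2H,\qquad-\mathcal Lh_2=B-\sigma^2H^3 .$$

For smooth $g$ with compact support in $(0,\infty)$, define

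$$g^\varepsilon=g(H+\sqrt\varepsilon\chi)+\varepsilon\big[g'(H)h_1+\tfrac12g''(H)h_2\big],$$

multiplied by a smooth cutoff that equals one on a large ball. By Eq. (4), the noise changes the expectation of $g^\varepsilon$ after one step by $O(a^2/\varepsilon)=o(\varepsilon)$. Taylor expansion with Eq. (11) then gives, uniformly on any smaller ball,

$$V\,\mathbb E[g^\varepsilon(y')-g^\varepsilon(y)\,|\,y]=\varepsilon\,\mathcal Gg(H)+o(\varepsilon),\qquad\mathcal G=(2H+bH^2)\partial_H+\tfrac12\sigma^2H^3\partial_H^2. \tag{12}$$

Stop the chain when $H$ leaves a compact interval of $(0,\infty)$. In each step, $|\zeta|$ exceeds a fixed multiple of $\sqrt\varepsilon$ with probability $O(a^4/\varepsilon^2)=o(\varepsilon^2)$. The largest jump of $H$ in $O(1/\varepsilon)$ steps therefore tends to zero in probability.

Since $g^\varepsilon\to g(H)$ uniformly, Eq. (12) shows that $g(H)-\int\mathcal Gg(H)\,d\tau$ is a martingale up to a uniformly small error. The stopped processes are thus tight, and every limit solves the stopped martingale problem for $\mathcal G$ [15]. Itô's formula for $Z=4/(\sigma^2H)$ gives Eq. (10). For $\theta\ge2$ its unique solution reaches neither zero nor infinity [16], so the stopping can be removed.

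For the returns, consider the $k'$ steps that precede an observed sweep, together with that sweep. At fixed $k'$, Eq. (6) shows that the chain follows pure reflections during these steps, up to an error that vanishes in probability. Let $\varepsilon\to0$ and then $k'\to\infty$. By Eq. (8), the direction of $y$ at the start of the sweep becomes uniform and independent of $H$. The return is then $\phi_*\sqrt{2\varepsilon H}\,\xi=r_0\xi/\sqrt Z$.

This convergence holds along every convergent sequence of initial conditions. It is therefore locally uniform in $y(0)\neq0$, and the limit depends on $y(0)$ only through $H$. The Markov property gives the joint statement by induction on $k$. $\square$

We remark that the required initial condition arises spontaneously from the bubble $y=0$. Let $-\mathcal Lh=-\sum_ip_iD_i-2H$, and consider $H+\sqrt\varepsilon\chi+\varepsilon h$ with the same cutoff. Its noiseless drift per sweep is $\varepsilon(2H+A)+O(\varepsilon^{3/2}H)$. This is nonnegative for $H$ below a small constant $H_0$, because $A$ is quartic. By Eq. (4), the noise adds a drift of at least $ca^2/\varepsilon$.

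Optional stopping now shows that $H$ exceeds $H_0$ after a mean number $O(\varepsilon/a^2)$ of steps. The probability of a large noise jump during this time is $O(a^2/\varepsilon)\to0$. Hence $H\to H_0$ at the exit time, and Theorem 1 applies from then on.

## IV. Exact stylized facts of $\phi^4$ markets

Equation (10) is an ergodic Cox–Ingersoll–Ross process [16], so $H$ follows the $3/2$ model [11]. The stationary density of $Z$ is $z^{\alpha-1}e^{-z}/\Gamma(\alpha)$ with $\alpha=\theta/2$. We write $X=\xi/\sqrt Z$ for the stationary limiting return.

The law of $X$ is the one that a long run measures. Average a bounded continuous function of $r/r_0$ over $T/\varepsilon$ sweeps. By Theorem 1 and dominated convergence, the mean and variance of this average converge to those of the limiting process. As $\varepsilon\to0$ and then $T\to\infty$, the average therefore converges in probability to the stationary expectation. The same holds for functions of two returns at lag $\tau/\varepsilon$. The tails and moments below refer to these limiting laws.

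We first consider fat tails. Since $\xi$ is bounded,

$$P(|X|>x)=P(Z<\xi^2/x^2)\sim\frac{\mathbb E|\xi|^\theta}{\Gamma(1+\theta/2)}\,x^{-\theta},\qquad x\to\infty. \tag{13}$$

To identify $\xi$, let $v$ be the constant vector with $(v,v)=1$. By rotation invariance, $\xi$ has the law of $\{[1-(v,\mathcal Rv)]/2\omega\}^{1/2}$ times one orthonormal coordinate of $\hat y$.

Start the reflections from $y=v$. Each one changes $(v,y)$ by $-2p_i\sqrt{\omega/V}$. This increment has conditional mean $-(2\omega/V)(v,y)$ and conditional second moment $O(V^{-2})$. Hence $(v,\mathcal Rv)$ has mean $(1-2\omega/V)^V<1$ and variance $O(1/V)$. In particular, the amplitude in Eq. (13) is positive.

If $L\to\infty$ with $n=O(1/V)$, then $\omega\to1/2$ and $\xi$ becomes Gaussian with variance $1-e^{-1}$. At fixed $\theta$, the law of $X$ thus tends to a rescaled Student distribution with $\theta$ degrees of freedom, the form proposed for share prices in Ref. [17].

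We next consider clustered volatility. With $\varrho=e^{-2\tau}$, the stationary pair $Z(0),Z(\tau)$ has Kibble's bivariate gamma law [18]:

$$\mathbb E\,e^{-xZ(0)-x'Z(\tau)}=\big[(1+x)(1+x')-\varrho xx'\big]^{-\alpha}.$$

Insert $Z^{-k}=\Gamma(k)^{-1}\int_0^\infty x^{k-1}e^{-xZ}dx$ and expand in $\varrho$. All terms are positive, and for $0<k<\alpha$ the beta integrals give

$$\mathbb E[Z(0)^{-k}Z(\tau)^{-k}]=\frac{\Gamma(\alpha-k)^2}{\Gamma(\alpha)^2}\sum_{j\ge0}\frac{(k)_j^2}{(\alpha)_j\,j!}\varrho^j .$$

Therefore, for $0<q<\theta$ and $\tau>0$,

$$C_q(\tau)\equiv\frac{\mathbb E\,|X(0)|^q|X(\tau)|^q}{(\mathbb E|X|^q)^2}={}_2F_1\Big(\frac q2,\frac q2;\frac\theta2;e^{-2\tau}\Big). \tag{14}$$

We have $C_q>1$ at every lag, so magnitudes of returns stay positively correlated over times of order $1/\varepsilon$ sweeps. For $q>\theta/2$, Euler's transformation and Gauss's sum give a power law,

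$$C_q(\tau)\sim\frac{\Gamma(\theta/2)\Gamma(q-\theta/2)}{\Gamma(q/2)^2}\,(2\tau)^{-(q-\theta/2)},\qquad\tau\to0. \tag{15}$$

This regime corresponds to lags that are long compared with one sweep and short compared with $1/\varepsilon$. For $2<\theta<4$ it includes squared returns, whose exponent $2-\theta/2$ lies between zero and one. Relations of this kind are familiar for nonlinear diffusions [9]. At $\theta=3$ we obtain

$$C_1(\tau)=e^{\tau}\arcsin e^{-\tau},\qquad C_2(\tau)=\frac{e^\tau\arcsin e^{-\tau}}{\sqrt{1-e^{-2\tau}}}\sim\frac{\pi}{\sqrt{8\tau}} .$$

## V. The critical exponent on large lattices

We now evaluate Eq. (9) for $n=\ell/V$, with $\ell\geq 0$ in a bounded interval. On the critical line this means $m^2\simeq-d$ and $\lambda\simeq\ell a^2/(dV)$. Constants below do not depend on $L$.

Let $G=P^{-1}$ and $G_0=G_{ii}$. Set $\delta=1$ for $d=2$ and $\delta=1/L$ for $d\ge3$. Comparing the momentum sums with integrals gives $\operatorname{tr}G^2\le CV^2\delta^2$ and

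$$G_0=\frac2\pi\ln L+O(1)\quad(d=2),\qquad G_0\to I_d=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\frac{2d}{\hat k^2}\quad(d\ge3).$$

Helical boundary conditions only shear the grid of momenta and leave these estimates unchanged.

**Theorem 2.** *As $L\to\infty$,*

$$\theta=3+\big(3\ell-\tfrac12\big)G_0+O(\delta). \tag{16}$$

*Proof.* Since $\mathcal L\bar y=-2\omega\bar y$ and $\sum_ip_iy_i=2H$, the polynomial $\chi$ splits as

$$\chi=\frac\gamma\omega\bar yH+3n\chi_1,\qquad-\mathcal L\chi_1=u\equiv\sum_ip_i\rho_i^2 ,$$

with $\gamma/\omega=2+O(1/V)$. We show that $\chi_1$ contributes only to the error, and evaluate the rest by Wick's theorem. We use Hölder's inequality freely, together with the fact that the moments of a Gaussian polynomial of bounded degree are comparable uniformly in $V$.

*Step 1: two bounds.* For odd polynomials define $\|F\|_*^2=\langle F(-\mathcal L)^{-1}F\rangle$, as in Ref. [19]. If each $O_j$ is odd under $R_j$, then

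$$\Big\|\sum_jO_j\Big\|_*^2\le\frac12\sum_j\langle O_j^2\rangle. \tag{17}$$

This follows from $\langle O_jh\rangle=\frac12\langle O_j(h-h\circ R_j)\rangle$, the identity $\sum_j\langle(h-h\circ R_j)^2\rangle=2\langle h(-\mathcal L)h\rangle$, and the Cauchy–Schwarz inequality.

Next, for any symmetric matrix $w$,

$$\Big\|\sum_{i,j}w_{ij}\,p_j(p_i^2-1)\Big\|_*^2\le C\sum_{i,j}w_{ij}^2. \tag{18}$$

To see this, put $\tilde w_{ij}=w_{ij}/(1-2P_{ij})$, so that $|\tilde w_{ij}|\le2|w_{ij}|$, and define

$$O_j=p_j\sum_i\big[\tilde w_{ij}\,p_i(p_i-2P_{ij}p_j)-w_{ij}\big].$$

Since $p_i-2P_{ij}p_j=p_i\circ R_j$, this polynomial is odd under $R_j$. By the symmetry of $w$, the sum $\sum_jO_j$ is the polynomial in Eq. (18). The factor multiplying $p_j$ equals

$$\sum_i\tilde w_{ij}(p_i^2-1)+2\sum_i\tilde w_{ij}P_{ij}(1-p_ip_j).$$

Its mean square is at most $C\sum_iw_{ij}^2$, because $\langle p_ip_k\rangle=P_{ik}$ and $\sum_kP_{ik}^2\le C$. Equation (17) gives Eq. (18).

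*Step 2: the cubic polynomials.* Let $\mu_i=y_i-p_i$, which is even under $R_i$, and define

$$F_1=\sum_ip_i(\mu_i^2+p_i^2),\qquad F_2=\sum_i\mu_ip_i^2,\qquad F_3=\sum_ip_i^3 .$$

Equation (17) gives $\|F_1\|_*^2\le CVG_0^2$ and $\|F_3\|_*^2\le CV$. The polynomial $F_2$ is that of Eq. (18) with $w=G-1$, plus $(1-\omega)V\bar y$. Also $\|V\bar y\|_*^2\le CV$. All these norms are therefore $O(V\delta)$. Since $u=F_1-2F_2$, we obtain $n\|u\|_*=O(\delta)$.

*Step 3: the average of $B$.* Explicitly,

$$s_i=-\frac{2\gamma}{\omega V}Hp_i+\gamma\bar yp_iy_i+3np_i\rho_i^2+3n(\chi_1\circ R_i-\chi_1).$$

The sums over $i$ of the mean squares of these four terms are, respectively,

$$\frac{\gamma^2(V+2)(V+4)}{\omega^2V},\qquad O(G_0),\qquad O(G_0^2/V),\qquad18n^2\|u\|_*^2=O(\delta^2).$$

The triangle inequality yields

$$\langle B\rangle=4V\big[1+O(\sqrt{G_0/V})\big]. \tag{19}$$

*Step 4: the explicit terms of $A$.* We use the covariances

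$$\langle y_i^2\rangle=\langle\rho_i^2\rangle=G_0,\quad\langle p_iy_i\rangle=-\langle p_i\rho_i\rangle=1,\quad\langle\bar y^2\rangle=\langle\bar yy_i\rangle=\frac1{\omega V},\quad\langle\bar yp_i\rangle=\frac1V .$$

We also use $\langle HF\rangle=\frac12(V+k)\langle F\rangle$ for $F$ homogeneous of degree $k$. Up to errors $O(G_0^2/V)$, the first two terms of $A$ give

$$-\sum_i\langle p_iQ_i\rangle\simeq n\sum_i\langle p_i\rho_i^3\rangle=-3\ell G_0,\qquad\frac12\sum_i\langle N_i^2\rangle\simeq\frac{\gamma^2}2\sum_i\langle\bar y^2y_i^2\rangle\simeq G_0 .$$

In the third term we first insert the part $(\gamma/\omega)\bar yH$ of $\chi$, whose derivative is $(\gamma/\omega)(H/V+\bar yp_i)$. To the same accuracy, the two terms of $N_i$ contribute

$$\frac{\gamma^2}\omega\Big\langle\bar y^2H-\frac2V\bar y\sum_iy_ip_i^2\Big\rangle\simeq2,\qquad-\frac{3n\gamma}\omega\sum_i\Big\langle y_i^2\Big(\frac HV+\bar yp_i\Big)\Big\rangle\simeq-3\ell G_0 .$$

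*Step 5: the remaining term of $A$.* Put $\tilde N_i=N_i\circ R_i=-\gamma(\bar y-2p_i/V)\rho_i-3ny_i^2$. Reflection invariance and Gaussian integration by parts write the contribution of $\chi_1$ as

$$3n\Big\langle\chi_1\sum_i(p_i\tilde N_i-\partial_i\tilde N_i)\Big\rangle=-3n\langle\chi_1(\gamma J_0+3nJ_1)\rangle,$$

where

$$J_0=\bar y(2H-V)-2\bar y\sum_i(p_i^2-1)+(1-4\omega)\bar y-\frac2V(F_2-F_3),\qquad J_1=F_1+2F_2-2V\bar y .$$

The first and third terms of $J_0$ are eigenfunctions of $\mathcal L$ with eigenvalue $-2\omega$ and have bounded mean square. The second has bounded norm by Eq. (18) with $w_{ij}=1/(\omega V)$. Step 2 bounds the last term and $J_1$. Thus $\|J_0\|_*=O(1)$ and $n\|J_1\|_*=O(\delta)$.

Since $|\langle\chi_1J\rangle|\le\|u\|_*\|J\|_*$, the contribution of $\chi_1$ is $O(\delta)$. Together with Step 4 this gives

$$\langle A\rangle=2+(1-6\ell)G_0+O(\delta). \tag{20}$$

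Inserting Eqs. (19) and (20) into Eq. (9), and using $G_0^{3/2}/\sqrt V=O(\delta)$, proves Eq. (16). $\square$

On the square lattice, Theorem 2 reads

$$\theta=3+\frac{6\ell-1}\pi\ln L+O(1). \tag{21}$$

Since $\theta$ is continuous in $\ell$, any prescribed value $\theta\ge2$ is attained exactly on every sufficiently large square lattice, at some $\ell=1/6+O(1/\ln L)$. This includes the value $2.3$ used for comparison in Ref. [7] and the empirical value $3$. The quartic coupling is essential here. At $\ell=0$ the exponent falls below $2$ on large square lattices, and the limiting volatility can then diverge in finite time.

For $d\ge3$ we obtain the exact limit

$$\theta\to3+\big(3\ell-\tfrac12\big)I_d. \tag{22}$$

At $\ell=1/6$ the Green function cancels, and the inverse cubic law holds in every such dimension. At $\ell=0$, Watson's value $I_3=1.516\ldots$ [20] gives the parameter-free exponent $\theta=2.24\ldots$ in three dimensions.

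## VI. Conclusions

We have shown that the multi-agent $\phi^4$ theory generates power-law returns and clustered volatility near a critical line, with exponents that can be calculated from its couplings. The agents are identical and their noise has light tails. On the critical line the feedback turns each decision into a reflection, which makes the volatility a slow variable. The random order of the decisions then drives this variable multiplicatively, and the quartic coupling damps it.

The limit is taken at fixed $L$ with $a\ll\varepsilon\ll1$, and large lattices are considered afterwards. It does not cover the point $m^2=-3$, $\lambda=0.7$, $a=5$ simulated in Ref. [7]. The results describe runs near a bubble that last any fixed number of relaxation times, and we make no claim about the limit in which $t\to\infty$ is taken first. Because the magnetization relaxes quickly, signed returns are anticorrelated over a few sweeps, although they are uncorrelated on the time scale of the volatility.

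Two questions remain open. One is to evaluate the bounded term in Eq. (21), which Eq. (9) specifies only through a finite linear system. The other is whether a slow adaptation of the couplings can bring the market to the critical line without tuning.

## VII. Data availability statement

This work is analytical. No data were generated or analyzed.
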